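\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\g}{\gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\arccoth}{arccoth}

\newtheorem{theorintro}{Theorem}
\renewcommand{\thetheorintro}{\Alph{theorintro}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{Bas}{Basmajian's identity}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
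\numberwithin{equation}{section}

\title{Basmajian-type inequalities for positive representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp Basmajian-type inequality for every $\Theta$-positive representation of the fundamental group of a surface with boundary. It bounds the length of the boundary from below in terms of the distances between peripheral tubes, for a Finsler metric and for the Riemannian metric. Equality singles out the Fuchsian representations. No assumption is made on the boundary holonomy. For maximal representations we also obtain a vector-valued upper bound. The main tool is a Ptolemy inequality for positive quadruples of flags.
\end{abstract}
\maketitle

\section{Introduction}

The arcs that meet the boundary of a hyperbolic surface perpendicularly at both ends determine the length of that boundary.

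\begin{Bas}[\cite{Bas}]
For a compact hyperbolic surface $\Sigma$ with geodesic boundary and set of unoriented orthogeodesics $\Oo_\Sigma$,
\[
\ell(\partial\Sigma)=4\sum_{\alpha\in\Oo_\Sigma}\log\coth\frac{\ell(\alpha)}2 .
\]
\end{Bas}

Fanoni and Pozzetti \cite{FP} showed that, in the locally symmetric space of an Anosov maximal representation into $\Sp(2n,\R)$, this identity becomes a pair of inequalities, and that equality detects the representations coming from hyperbolic geometry. We prove their lower bound, with the same constant and the same rigidity, for all positive representations into all simple Lie groups. For maximal representations we also refine their upper bound. In both results the boundary holonomy is arbitrary.

\subsection{Identities in higher Teichm\"uller theory}
The $\Theta$-positive structures of Guichard and Wienhard \cite{GW} exist on four families of simple Lie groups: split groups, Hermitian groups of tube type, the groups $\SO(p,q)$, and four exceptional groups with restricted root system $F_4$. The associated representations \cite{GLW,FTWZ} include Hitchin representations, the positive representations of Fock and Goncharov \cite{FG}, and maximal representations \cite{BIW}.

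Several identities between \emph{cross-ratios} are known in this setting. McShane's identity was extended by Labourie and McShane \cite{LM} and by Huang and Sun \cite{HS}; see also \cite{BGLPW}. Basmajian's identity was extended to Hitchin representations by Vlamis and Yarmola \cite{VY}, to hyperconvex Anosov representations by He \cite{He}, and to Anosov maximal representations into $\Sp(2n,\R)$ in \cite{FP}. Each of these three proofs shows by a geometric argument that a limit set is negligible. Yao's bounds on critical exponents \cite{Yao}, for positive representations with continuous boundary map, are related.

To our knowledge, a sharp inequality between \emph{distances in the symmetric space} has been available only in the setting of \cite{FP}. It is noted there that the result passes to Hermitian groups embedding tightly and holomorphically in a symplectic group, and that the lower bound survives if some peripheral elements are not Shilov hyperbolic.

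\subsection{Main results}
Let $\Sigma$ be a compact oriented surface with nonempty boundary and negative Euler characteristic, and let $\Gamma=\pi_1(\Sigma)$. Let $G$ be a connected simple Lie group with finite center and a $\Theta$-positive structure. The $\Theta$-principal $\mathfrak{sl}_2$ gives a totally geodesic plane in the symmetric space $\Xx$. We scale the Riemannian distance $d^R$ so that this plane has curvature $-1$. The component of the vectorial distance in the direction of this plane is a Finsler distance $d^F\le d^R$.

We call $\rho:\Gamma\to G$ \emph{Fuchsian} if it normalizes a $\Theta$-principal $\mathfrak{sl}_2$ and acts on it by the holonomy of a complete hyperbolic structure on the interior of $\Sigma$. Such a $\rho$ comes from hyperbolic geometry, up to a twist in a compact group.

A positive representation attaches two flags $\g^\pm$ to each peripheral element $\g$. If they are transverse, they span a totally geodesic \emph{tube} $\Yy_\g\subset\Xx$. This is an $\R$-tube in the case of \cite{FP}, and a maximal flat in the Hitchin case. Let $\Oo_\Sigma(\g)$ be the set of pairs $\alpha=(\g,\delta)$, with $\delta\ne\g$ peripheral, up to conjugation by $\langle\g\rangle$. Following \cite{FP} we call these \emph{orthotubes}. Their lengths $\ell^F(\alpha)$ and $\ell^R(\alpha)$ are the distances from $\Yy_\g$ to $\Yy_\delta$, taken to be $\infty$ if one of the tubes is not defined. The translation lengths of $\rho(\g)$ are denoted $\ell^F(\g)$ and $\ell^R(\g)$.

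\begin{theorintro}\label{A}
For every $\Theta$-positive representation $\rho:\Gamma\to G$ and every peripheral element $\g$,
\[
\ell^R(\g)\ \ge\ \ell^F(\g)\ \ge\ 2\!\!\sum_{\alpha\in\Oo_\Sigma(\g)}\!\!\log\coth\frac{\ell^F(\alpha)}2\ \ge\ 2\!\!\sum_{\alpha\in\Oo_\Sigma(\g)}\!\!\log\coth\frac{\ell^R(\alpha)}2 .
\]
Suppose $\ell^F(\g)>0$. Then the middle inequality is an equality if and only if $\rho$ is Fuchsian, and in that case all three are equalities.
\end{theorintro}

Adding over the boundary components gives, for either metric,
\[
\ell(\partial\Sigma)\ge4\sum_{\alpha\in\Oo_\Sigma}\log\coth\frac{\ell(\alpha)}2 .
\]
The metrics of \cite{FP} are $\frac n2d^F$ and $\sqrt n\,d^R$, so this contains the lower bounds of \cite[Theorem 1]{FP}. Keeping a single term of the sum also extends their collar estimate: the open neighborhood of $\Yy_\g$ of Riemannian radius $\arccoth(e^{\ell^F(\g)/2})$ is disjoint from its translates by $\rho(\Gamma\setminus\langle\g\rangle)$.

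If $G$ is Hermitian of tube type and rank $n$, then peripheral elements and orthotubes have vectorial lengths $\vec\ell$, with $n$ nonincreasing entries. For an orthotube some entries may be infinite (see Section \ref{s:herm}).

\begin{theorintro}\label{B}
Let $\rho$ be any maximal representation into a Hermitian group of tube type and rank $n$, and let $\g$ be peripheral. For $1\le k\le n$,
\[
\sum_{i\le k}\vec\ell(\g)_i\ \le\ 2\sum_{\alpha\in\Oo_\Sigma(\g)}\ \sum_{i>n-k}\log\coth\frac{\vec\ell(\alpha)_i}2 ,
\]
with equality for $k=n$. In particular $\ell^F(\g)$ and $\ell^R(\g)$ are at most $2\sum_\alpha\log\coth(\vec\ell(\alpha)_n/2)$. If $\ell^F(\g)>0$, either of them attains this bound if and only if $\rho$ is Fuchsian.
\end{theorintro}

The last two sentences are the upper bounds of \cite{FP}, now without the Anosov hypothesis and including $E_{7(-25)}$. We do not obtain an upper bound in terms of distances for the other three families. There the following identity takes its place. In it, $\B$ is the vector-valued logarithmic cross-ratio and $\nu_\Theta$ is the $\Theta$-part of the Jordan projection (see Section \ref{s:prelim}).

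\begin{theorintro}\label{C}
For every $\Theta$-positive representation $\rho$ and every peripheral element $\g$,
\[
\nu_\Theta(\rho(\g))+\nu_\Theta(\rho(\g)^{-1})=\sum_{(\g,\delta)\in\Oo_\Sigma(\g)}\B(\g^+,\g^-,\delta^+,\delta^-).
\]
\end{theorintro}

The passage from cross-ratios to distances rests on an inequality for the natural pairing $\pr\cdot\cdot$ between flags. For $\SL(n,\R)$ this pairing is $\pr xy=\prod_{k=1}^{n-1}|x^k\wedge y^{n-k}|^{6/(n^3-n)}$.

\begin{theorintro}\label{D}
Every positive quadruple of flags $(a,b,c,d)$ satisfies
\[
\pr ac\pr bd\ \ge\ \pr ab\pr cd+\pr ad\pr bc .
\]
\end{theorintro}

For Hermitian groups this is Minkowski's determinant inequality. We have not found the other cases in the literature. For split groups our proof uses convexity in logarithmic positive coordinates, which Gupta \cite{Gup} has used to compare length spectra of Hitchin representations.

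\subsection{Plan of the paper}
Sections \ref{s:prelim} and \ref{s:reps} collect what we need about flags and positive representations. In Section \ref{s:identity} we prove Theorem \ref{C} by a recurrence argument, which needs no regularity of the boundary map. Theorem \ref{D} is proved in Section \ref{s:ptolemy}, one family at a time. In Section \ref{s:geom} we use it to bound each term of Theorem \ref{C} from below, and we deduce Theorems \ref{A} and \ref{B}.

\section{The symmetric space and its flags}\label{s:prelim}

\subsection{Positive structures}
Let $P^\pm=LU^\pm$ be the opposite parabolic subgroups defined by $\Theta$. They are conjugate, and we view them as points of the flag variety $\Ff$. Let $\fa_\Theta$ be the subspace of the Cartan subspace $\fa$ on which the simple roots outside $\Theta$ vanish, and let $\fu_{\pm\theta}$ be its weight spaces for $\pm\theta$, $\theta\in\Theta$. We use the following facts from \cite{GW}; see also \cite{GLW}.

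\begin{enumerate}
\item[(P1)] The spaces $\fu_{\pm\theta}$ generate a Hermitian Lie algebra of tube type, of some rank $r_\theta$. They contain $L^\circ$-invariant open symmetric cones $c_{\pm\theta}$, and $L^\circ$ is transitive on $\prod_\theta c_\theta$. If $\theta\ne\theta'$, then $[\fu_\theta,\fu_{-\theta'}]=0$.

\item[(P2)] There are $\mathfrak{sl}_2$-triples $(E_\theta,F_\theta,H_\theta)$, with $E_\theta\in c_\theta$ and $F_\theta\in c_{-\theta}$, that generate a split algebra $\fg_\Theta$ with Cartan subalgebra $\fa_\Theta$ and simple roots $\Theta$. For the four families, $\fg_\Theta$ is respectively $\fg$, $\mathfrak{sl}_2$, $\mathfrak{so}(r,r+1)$ with $r=|\Theta|$, and of type $G_2$. Its principal subalgebra $\fs=\langle E,F,h\rangle$ is the \emph{$\Theta$-principal} $\mathfrak{sl}_2$. Here $\theta(h)=2$ for $\theta\in\Theta$, and $E$ and $F$ are positive combinations of the $E_\theta$ and of the $F_\theta$.

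\item[(P3)] Take any reduced word $(\theta_1,\dots,\theta_m)$ for the longest element of the Weyl group of $\fg_\Theta$. The products $\exp X_1\cdots\exp X_m$ with $X_i\in c_{\theta_i}$ parametrize bijectively an open semigroup $U^+_{>0}$, independent of the word. The closed cones give its closure $U^+_{\ge0}$, and $U^+_{\ge0}U^+_{>0}U^+_{\ge0}=U^+_{>0}$. The same holds in $U^-$.

\item[(P4)] The set $\Dd=U^+_{>0}P^-=U^-_{>0}P^+$ is a connected component of the set of flags transverse to $P^+$ and $P^-$. A tuple is \emph{positive} if it has the form $(P^+,P^-,u_1P^-,u_1u_2P^-,\dots)$ with $u_i\in U^+_{>0}$, up to $G$ and the automorphisms that change the signs of the cones. Exchanging $+$ and $-$ gives the same notion. Positivity is invariant under dihedral permutations, and is closed among pairwise transverse tuples. The stabilizer of a positive triple is compact.
\end{enumerate}

The sign changes preserve all the quantities below, and we use them freely to normalize. The orbit of $P^+$ under the group of $\fs$ is called the \emph{circle}. For $X\in c_{\pm\theta}$ put $|X|=\det(X)^{1/r_\theta}$, where $\det$ is the Jordan algebra determinant \cite{FK} and $|E_\theta|=|F_\theta|=1$.

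Grade $\fg$ by $\frac12\operatorname{ad}h$. The degree one part $\chi(u)$ of $\log u$ is additive on $U^+$. Since the cones contain no lines, the $X_i$ in (P3) are $O(\|\chi(u)\|)$. Hence
\begin{equation}\label{e:chi}
\text{the degree $k$ part of $\log u$ is }O(\|\chi(u)\|^k),\qquad u\in U^+_{\ge0}.
\end{equation}

\subsection{Invariant distances and tubes}
Scale the Killing form so that $(h,h)=2$, and put $\lambda=\frac12(h,\cdot)$. Choose a base point $o\in\Xx$ whose Cartan involution preserves $\fs$ and is $-1$ on $\fa$. If $Z$ is the Cartan projection of $g$, then
\[
d^R(o,go)=\sqrt{2(Z,Z)},\qquad d^F(o,go)=2\lambda(Z).
\]
The Cauchy--Schwarz inequality gives $d^F\le d^R$. Translation lengths are given by the same formulas applied to the Jordan projection $\nu(g)$. We write $\nu_\Theta(g)$ for the orthogonal projection of $\nu(g)$ to $\fa_\Theta$. Since $\lambda$ is fixed by the opposition involution,
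\begin{equation}\label{e:ellF}
\ell^F(g)=\lambda\big(\nu_\Theta(g)+\nu_\Theta(g^{-1})\big).
\end{equation}
For a transverse pair $(x,y)=g(P^+,P^-)$, the \emph{tube} is $\Yy_{x,y}=gLo$. We also put $h_{xy}=\Ad(g)h$.

\subsection{Cross-ratios}
For $g=u^-lu^+\in U^-LU^+$, let $[g]\in\fa_\Theta$ be the image of $l$ under the homomorphism $L\to\fa_\Theta$ that inverts $\exp$ on $\fa_\Theta$. For $l\in L^\circ$ and $X\in c_{\pm\theta}$ we have $|\Ad(l)X|=e^{\pm\theta[l]}|X|$. If $a=g_1P^-$ and $b=g_2P^-$ are transverse to $c=g_3P^+$ and $d=g_4P^+$, set
\[
\B(a,b,c,d)=[g_1^{-1}g_3]+[g_2^{-1}g_4]-[g_1^{-1}g_4]-[g_2^{-1}g_3].
\]
This is continuous, $G$-invariant, and an additive cocycle in $(a,b)$ and in $(c,d)$. We do not require $a$ to be transverse to $b$, nor $c$ to $d$.

Some multiple $k\lambda$ is the highest weight of a spherical irreducible representation. This representation has an invariant bilinear form $\omega$, and $\Ff$ embeds in its projectivization. For lifts of flags put $\pr xy=|\omega(x,y)|^{1/k}$. Fix lifts $o^\pm$ of $P^\pm$ with $\pr{o^-}{o^+}=1$. Then $\pr{o^-}{go^+}=e^{\lambda[g]}$, and
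\[
\lambda\B(a,b,c,d)=\log\frac{\pr ac\pr bd}{\pr ad\pr bc}.
\]
Because $\lambda(h)=1$, the pairing restricts on the circle to the absolute value of the determinant on $\R^2$.

Put $\Delta(u)=\pr{o^-}{uo^-}$ for $u\in U^+$ and $\Delta(v)=\pr{o^+}{vo^+}$ for $v\in U^-$. A positive quadruple can be normalized as
\begin{equation}\label{e:normal}
(a,b,c,d)=(u^{-1}P^-,P^-,vP^+,P^+),\qquad u\in U^+_{>0},\ v\in U^-_{>0}.
\end{equation}
Then $\B(a,b,c,d)=[uv]$, and Theorem \ref{D} reads
\begin{equation}\label{e:D}
e^{\lambda[uv]}\ge1+\Delta(u)\Delta(v).
\end{equation}

Let $X\in c_\theta$ and $Y\in c_{-\theta}$. By the spectral theorem \cite{FK}, an element of $L^\circ$ moves $X$ and $Y$ into a product of $r_\theta$ copies of $\mathfrak{sl}_2$. Multiplying $2\times2$ matrices there gives
\begin{equation}\label{e:rank1}
\exp X\exp Y=\exp Y'\;l\;\exp X',\qquad [l]=\zeta H_\theta,\qquad \zeta=\frac1{r_\theta}\sum_{k=1}^{r_\theta}\log(1+\mu_k).
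\end{equation}
Here $l\in L^\circ$, and the $\mu_k>0$ have geometric mean $|X||Y|$. The vectors $X',Y'$ lie in the cones, with $|X'|=e^{-\zeta}|X|$ and $|Y'|=e^{-\zeta}|Y|$. By convexity of $\log(1+e^t)$,
\begin{equation}\label{e:mink}
\zeta\ge\log(1+|X||Y|),\quad\text{with equality if and only if all $\mu_k$ are equal.}
\end{equation}
Iterating gives the following version of the determinantal identity of Fomin and Zelevinsky \cite{FZ1}.

\begin{lem}\label{l:grid}
Let $u_i=\exp X_i\cdots\exp X_1$ and $v_j=\exp Y_1\cdots\exp Y_j$, with $X_i\in c_{\theta_i}$ and $Y_j\in c_{-\theta'_j}$. Then $\phi_{ij}=[u_iv_j]$ is defined, and
\[
\phi_{ij}-\phi_{i-1,j}-\phi_{i,j-1}+\phi_{i-1,j-1}=\zeta_{ij}H_{\theta_i}.
\]
If $\theta_i\neq\theta'_j$, then $\zeta_{ij}=0$. Otherwise $\zeta_{ij}\ge\log(1+y_{ij})$, where
\[
\log y_{ij}=\log(|X_i||Y_j|)-\tfrac12\theta_i(\phi_{i-1,j}+\phi_{i,j-1}).
\]
Equality holds if all parameters are multiples of the $E_\theta$ and $F_\theta$.
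\end{lem}

\begin{proof}
We show by induction that $u_iv_j=V_{ij}l_{ij}W_{ij}\in U^-L^\circ U^+$, with $V_{ij}=V_{i,j-1}\exp Y_j^{i}$ and $W_{ij}=\exp X_i^{j}\,W_{i-1,j}$, where $X_i^j\in c_{\theta_i}$ and $Y_j^i\in c_{-\theta_j'}$ satisfy
\[
\log\frac{|X_i^j|}{|X_i|}=-\tfrac12\theta_i(\phi_{i-1,j}+\phi_{ij}),\qquad
\log\frac{|Y_j^i|}{|Y_j|}=-\tfrac12\theta'_j(\phi_{i,j-1}+\phi_{ij}).
\]
This is clear if $i=0$ or $j=0$. The statement for smaller indices gives
\[
u_iv_j=V_{i,j-1}\,l_{i,j-1}\,\exp X_i^{j-1}\;l_{i-1,j-1}^{-1}\,\exp Y_j^{i-1}\;l_{i-1,j}\,W_{i-1,j}.
\]
Put $X=X_i^{j-1}$ and $Y=\Ad(l_{i-1,j-1}^{-1})Y_j^{i-1}$. If $\theta_i\ne\theta_j'$, they commute. Otherwise $|X||Y|=y_{ij}$, and we apply \eqref{e:rank1} and \eqref{e:mink}. In both cases, moving the Levi factors to the middle gives the stated formulas.
\end{proof}

In particular, $\B$ of a positive quadruple is a positive combination of the $H_\theta$. This is \cite[Theorem A]{BGLPW}.

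\begin{lem}\label{l:mono}
In the parametrization \textup{(P3)}, $\log\Delta=\mathrm{const}+\sum_im_i\log|X_i|$ with all $m_i>0$. The same holds in $U^-$.
\end{lem}

\begin{proof}
The reduction to copies of $\mathfrak{sl}_2$ gives $\exp X\in\exp(\fu_{-\theta})\,l_X\dot s_\theta\exp(\fu_{-\theta})$ for $X\in c_\theta$. Here $[l_X]=\log|X|\,H_\theta$, and $\dot s_\theta$ represents the simple reflection of $\fg_\Theta$. Since the word is reduced, the Bruhat multiplication rule places $\prod\exp X_i$ in $U^-\big(\prod l_{X_i}\dot s_{\theta_i}\big)U^-$. The formula follows, with $m_i=\lambda(s_{\theta_1}\cdots s_{\theta_{i-1}}H_{\theta_i})$. This is the value of $\lambda$ on a positive coroot.
\end{proof}

For a positive quadruple put
\[
R_1=\frac{\pr ab\pr cd}{\pr ac\pr bd},\qquad R_2=\frac{\pr ad\pr bc}{\pr ac\pr bd}.
\]

\begin{lem}\label{l:crit}
Positive quadruples on the circle satisfy $R_1+R_2=1$ and are critical points of $R_1+R_2$. At any critical point with $R_1+R_2=1$ we have $h_{ac}=R_1h_{ab}+R_2h_{ad}$.
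\end{lem}

\begin{proof}
The derivative of $\log\pr{e^{tZ}x}y$ at $t=0$ is $\frac12(Z,h_{xy})$, as one sees at $(x,y)=(o^+,o^-)$. So the derivative of $R_1+R_2$ when $a$ is moved by $Z$ is
\[
\tfrac12\big(Z,\ R_1h_{ab}+R_2h_{ad}-(R_1+R_2)h_{ac}\big).
\]
This proves the second claim. On the circle $R_1+R_2=1$ by the Pl\"ucker relation. The second entry above is therefore orthogonal to $\fs$. It also lies in $\fs$, so it vanishes. The other three variables are symmetric.
\end{proof}

\section{Positive representations}\label{s:reps}

Fix a finite area hyperbolization of the interior of $\Sigma$, with set of cusps $C\subset S^1$. As in \cite{GLW,FTWZ}, a representation $\rho$ is \emph{$\Theta$-positive} if there is an equivariant map $\xi$ from a nonempty invariant subset of $S^1$ to $\Ff$ that sends cyclically ordered tuples to positive tuples. Maximal representations into groups of tube type have this property \cite[Theorem 8]{biwdummy}.

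The map $\xi$ has left and right limits $\xi^-(t)$ and $\xi^+(t)$ at every $t\in S^1$. The maps $\xi^\pm$ are equivariant, continuous from the corresponding side, and depend only on $\rho$ \cite{FTWZ}. Indeed, by \eqref{e:chi}, a bounded monotone sequence in $U^+$ is Cauchy, and any sequence interlaced with it has the same limit. By (P3) and (P4), any choice of flags $\xi^\pm(t_i)$ at distinct cyclically ordered points is a positive tuple. The two flags at a single point need not be transverse.

A \emph{peripheral element} is the generator $\g$ of the stabilizer of a cusp $p$ that moves $S^1\setminus\{p\}$ in the positive direction. We put $\g^+=\xi^-(p)$ and $\g^-=\xi^+(p)$, and $\Yy_\g=\Yy_{\g^+,\g^-}$ when these flags are transverse. If $\rho(\g)$ is $\Theta$-loxodromic, they are its attracting and repelling flags. For an orthotube $\alpha=(\g,\delta)$ write $\B(\alpha)=\B(\g^+,\g^-,\delta^+,\delta^-)$. This quadruple is a limit of positive ones, and it is positive when both tubes are defined. We often write $\g$ for $\rho(\g)$.

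\begin{lem}\label{l:period}
If $\g^+=g_1P^-$ and $\g^-=g_2P^-$, then $[g_2^{-1}\g g_2]=\nu_\Theta(\g)$ and $[g_1^{-1}\g^{-1}g_1]=\nu_\Theta(\g^{-1})$. Consequently, for $x=\xi^+(t)$ with $t\ne p$,
\[
\B(\g^+,\g^-,x,\g x)=\nu_\Theta(\g)+\nu_\Theta(\g^{-1}).
\]
\end{lem}

\begin{proof}
For $\theta\in\Theta$, take a proximal irreducible representation $V$ whose highest weight is a multiple $k\omega_\theta$ of the fundamental weight. The flag $P^-$ defines a line in $V^*$, on which $g^{-1}$ acts by $\pm e^{k\omega_\theta[g]}$ for $g\in P^-$.

The flags $y$ lying between $x$ and $\g x$ form an open set, and $\g^{-j}y\to\g^-$ for each of them. Their lines span $V^*$. So one of these lines has a nonzero component in the sum of the generalized eigenspaces of $\g^{-1}$ of largest modulus. The line of $\g^-$ therefore lies in that sum. This says that $\omega_\theta[g_2^{-1}\g g_2]=\omega_\theta(\nu(\g))$.

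The $\omega_\theta$ form a basis of $\fa_\Theta^*$, which gives the first formula. The second is symmetric. For the last one, use $[g_i^{-1}\g g]=[g_i^{-1}\g g_i]+[g_i^{-1}g]$ in the definition of $\B$.
\end{proof}

\section{An identity between cross-ratios}\label{s:identity}

The argument is Poincar\'e recurrence: the geodesics that leave a cusp and never enter another one form a wandering set. The measure we use is a part of the geodesic current of a positive cross-ratio; compare \cite{MZ,BIPP}.

\begin{proof}[Proof of Theorem \ref{C}]
Fix $\theta\in\Theta$. By Lemma \ref{l:grid}, $\omega_\theta\B\ge0$ on positive quadruples and on their limits. So each cusp $q$ determines a Radon measure on $S^1\setminus\{q\}$ by
\[
\mu_q\big((s,t]\big)=\omega_\theta\B\big(\xi^-(q),\xi^+(q),\xi^+(s),\xi^+(t)\big).
\]
The measure $\mu=\sum_{q\in C}\mathrm{Dirac}_q\otimes\mu_q$ on the space of oriented geodesics of $\mathbb H^2$ is $\Gamma$-invariant. If $[s',t']$ and $[s,t]$ are disjoint intervals, additivity and positivity give
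\[
\sum_{q\in C\cap(s',t')}\mu_q\big((s,t]\big)\le\omega_\theta\B\big(\xi^+(s'),\xi^+(t'),\xi^+(s),\xi^+(t)\big)<\infty .
\]
Thus $\mu$ is finite on compact sets.

Choose a compact subset of $\mathbb H^2$ whose translates cover the complement of an invariant family of disjoint horoballs at the cusps. Let $K$ be the compact set of geodesics that meet it. Let $p$ be the fixed point of $\g$, and put
\[
N(t)=\#\{g\in\Gamma: g(p,t)\in K\}.
\]
If $t\notin C$, the geodesic $(p,t)$ is outside the horoballs at arbitrarily late times, so $N(t)=\infty$.

Let $I=(t_0,\g t_0]$ with $t_0\neq p$. The sets $g(\{p\}\times I)$, $g\in\Gamma$, are pairwise disjoint. Hence
\[
\int_IN\,d\mu_p=\sum_{g\in\Gamma}\mu\big(K\cap g(\{p\}\times I)\big)\le\mu(K)<\infty .
\]
It follows that $\mu_p$ is concentrated on $C$. The cusps in $I$ correspond bijectively to the elements $\alpha\in\Oo_\Sigma(\g)$, and the corresponding atoms have mass $\omega_\theta\B(\alpha)$. Lemma \ref{l:period} computes $\mu_p(I)$, and the theorem follows.
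\end{proof}

By \eqref{e:ellF} we obtain
\begin{equation}\label{e:id}
\ell^F(\g)=\sum_{\alpha\in\Oo_\Sigma(\g)}\lambda\B(\alpha).
\end{equation}

\section{A Ptolemy inequality}\label{s:ptolemy}

\subsection{Hermitian and split groups}
For Hermitian groups, $u=\exp X$ and $v=\exp Y$ in \eqref{e:normal}. Moreover $\lambda(H_\theta)=1$ and $\Delta(u)\Delta(v)=|X||Y|$. So \eqref{e:D} is \eqref{e:mink}.

For the next two families, fix reduced words and let $X_i$ and $Y_j$ be the parameters of $u$ and $v$. For $z>1$ put
\[
u(z)=\exp(\sqrt{z-1}\,E),\qquad v(z)=\exp(\sqrt{z-1}\,F).
\]
The corresponding quadruple lies on the circle and has $\lambda\B=\log z$. Its parameters are $\sqrt{z-1}$ times fixed positive multiples of the $E_\theta$ and $F_\theta$.

\begin{lem}\label{l:support}
Suppose that for each $z>1$ there is an affine function $\mathcal A_z$ of the numbers $\log|X_i|$ and $\log|Y_j|$ such that $\lambda[uv]\ge\mathcal A_z$ everywhere, with equality at $(u(z),v(z))$. Then \eqref{e:D} holds.
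\end{lem}

\begin{proof}
By Lemma \ref{l:mono}, $\eta=\log(\Delta(u)\Delta(v))$ is an affine function of the same numbers. By Lemma \ref{l:crit}, $\lambda[uv]$ and $\log(1+e^\eta)$ agree to first order at $(u(z),v(z))$. The function $\mathcal A_z$ is also tangent to $\lambda[uv]$ there. Therefore
\[
\mathcal A_z=\log z+\tfrac{z-1}z\big(\eta-\log(z-1)\big).
\]
Given $u$ and $v$, choose $z=1+\Delta(u)\Delta(v)$.
\end{proof}

If $G$ is split and $\Theta$ contains all simple roots, then $e^{\lambda[uv]}$ is a product of positive powers of principal generalized minors of $uv$. Each generalized minor of a product of elementary factors $\exp(tE_\theta)$ and $\exp(tF_\theta)$ is a polynomial with nonnegative coefficients in the parameters \cite[Section 3]{FZ2}; see also \cite{Lus}. So $\lambda[uv]$ is a convex function of the logarithms of the parameters. Its tangent planes satisfy the hypothesis of Lemma \ref{l:support}.

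\subsection{The exceptional groups}
Here $\fg_\Theta$ has type $G_2$. In the notation of Lemma \ref{l:grid}, write $u=u_6$ and $v=v_6$, where $\theta_1$ is short and $\theta'_1$ is long. Let $\mathcal I$ be the set of the $18$ pairs $s=(i,j)$ with $\theta_i=\theta'_j$. Denote this common root by $\theta_s$ and its coroot by $H_s$. For $s=(i,j)$ and $t=(k,l)$ put
\[
\epsilon_{ts}=\tfrac12\big(\mathbf 1_{k<i,\ l\le j}+\mathbf 1_{k\le i,\ l<j}\big).
\]
Lemma \ref{l:grid} says that $\lambda[uv]=\sum_s\lambda(H_s)\zeta_s$, that $\zeta_s\ge\log(1+y_s)$, and that
\begin{equation}\label{e:Y}
\log y_s+\sum_{t\in\mathcal I}\epsilon_{ts}\,\theta_s(H_t)\,\zeta_t=\log(|X_i||Y_j|).
\end{equation}
Let $y_s(z)$ be the value of $y_s$ at $(u(z),v(z))$, and put
\[
p_s=\frac{y_s(z)}{1+y_s(z)},\qquad w_s=\frac{d\log y_s(z)}{d\log(z-1)}.
\]

\begin{lem}\label{l:G2}
For all $t\in\mathcal I$ we have $w_t>0$ and $w_t+\sum_s\epsilon_{ts}\,\theta_t(H_s)\,p_sw_s=1$.
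\end{lem}

\begin{proof}
At $(u(z),v(z))$ everything takes place in the split group $G_2$. The flags $b_i=u_i^{-1}P^-$ and $d_j=v_jP^+$ form the minimal galleries of the given types from $b$ to $a$ and from $d$ to $c$. We have
\[
\log(1+y_s(z))\,H_s=\B(b_i,b_{i-1},d_j,d_{j-1}).
\]
Reversing both galleries does not change these cross-ratios. It replaces $(a,b,c,d)$ by $(b,a,d,c)$, which is again a positive quadruple on the circle with the same $z$. So \eqref{e:Y} for the reversed words gives
\[
\log y_t(z)+\sum_s\epsilon_{ts}\,\theta_t(H_s)\log(1+y_s(z))=\log(z-1)+\mathrm{const}.
\]
Differentiating gives the stated relation.

It remains to check that each $y_s(z)$ has positive derivative. A flag for $G_2$ is a line and a plane in $\mathrm{Sym}^6\R^2$. A minimal gallery between opposite flags lies in their apartment. So the $b_i$ are coordinate flags for the basis $a^kb^{6-k}$, and the $d_j$ are coordinate flags for the basis $c^ld^{6-l}$. Up to rescaling rows and columns, the pairing matrix of these bases is
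\[
K_{kl}=\binom6l^{-1}\sum_m\binom km\binom{6-k}{l-m}z^m .
\]
The lines of the two galleries have indices $0,1,4,6$ and $0,2,5,6$. Their planes have indices $01,14,46,56$ and $01,02,25,56$. The tables below give the relevant entries of $K$, and its relevant $2\times2$ minors divided by $z-1$, each up to a positive constant:
\[
\begin{array}{c|cccc}
&0&2&5&6\\\hline
0&1&1&1&1\\
1&1&z+2&5z+1&z\\
4&1&S&z^3(z+2)&z^4\\
6&1&z^2&z^5&z^6
\end{array}
\qquad
\begin{array}{c|cccc}
&01&02&25&56\\\hline
01&1&1&1&1\\
14&1&2z+3&T&z^4\\
46&1&9z+1&z^5(2z+3)&z^9\\
56&1&z&z^6&z^{10}
\end{array}
\]
Here $S=6z^2+8z+1$ and $T=10z^4+50z^3+60z^2+14z+1$. Up to positive constants, the functions $1+y_s(z)$ are the cross-ratios of the $18$ adjacent $2\times2$ blocks. Omitting repetitions, these are
\begin{gather*}
z+2,\quad\frac{5z+1}{z+2},\quad\frac z{5z+1},\quad\frac S{z+2},\quad\frac{z^2}S,\quad\frac{z^3(z+2)^2}{(5z+1)S},\\
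2z+3,\quad\frac{9z+1}{2z+3},\quad\frac z{9z+1},\quad\frac T{2z+3},\quad\frac{z^4}T,\quad\frac{z^5(2z+3)^2}{(9z+1)T}.
\end{gather*}
The fractional linear ones are visibly increasing. For the rest, note that $zf'/f$ is increasing and lies strictly between $0$ and $\deg f$ when $f$ is a nonconstant polynomial with all coefficients positive. At $z=1$ it exceeds $1$ for $f=S$ and for $f=T$. So all twelve functions have positive derivative for $z>1$.
\end{proof}

Now let $u$ and $v$ be arbitrary. By convexity,
\[
\zeta_s\ge\log(1+y_s)\ge\kappa_s+p_s\log y_s ,
\]
where the constant $\kappa_s$ is chosen to give equality at $(u(z),v(z))$. Substitute \eqref{e:Y}, multiply by $\lambda(H_s)w_s>0$, and add over $s$. The number $\lambda(H_s)\theta_s(H_t)=(H_s,H_t)$ is symmetric in $s$ and $t$. So, by Lemma \ref{l:G2}, the total coefficient of $\zeta_t$ is $\lambda(H_t)$. We obtain
\[
\lambda[uv]\ge\sum_{s=(i,j)}\lambda(H_s)w_s\big(\kappa_s+p_s\log(|X_i||Y_j|)\big),
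\]
with equality at $(u(z),v(z))$. Lemma \ref{l:support} now gives \eqref{e:D}.

\subsection{The orthogonal groups}
We argue by induction on $r=|\Theta|$. At each step we compare with the split group $\SO(r,r+1)$.

Let $V$ be a Lorentzian vector space with future cone $\Omega$, and write $|X|^2=X\cdot X$. We allow $V=\R$, which gives the split group. Let $W_r(V)$ be the space of vectors
\[
y=(y_1,\dots,y_r,y_0,y_{-r},\dots,y_{-1}),\qquad y_0\in V,\quad y_{\pm k}\in\R,
\]
with coordinate vectors $e_{\pm k}$. Put $q_0=0$ and $q_k(y)=y_ky_{-k}-q_{k-1}(y)$. We use the quadratic form $Q(y)=q_r(y)-y_0\cdot y_0$, and we identify $W_{r-1}(V)$ with $\langle e_1,e_{-1}\rangle^\perp$.

The variety $\Ff$ consists of the isotropic flags $x^1\subset\dots\subset x^r$. The standard flags are $a^k=\langle e_{-1},\dots,e_{-k}\rangle$ and $c^k=\langle e_1,\dots,e_k\rangle$. The positive semigroup fixing $a$ has the following generators:
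\begin{itemize}
\item for $k<r$ and $t>0$, the map $g_k(t)$ adds $ty_k$ to $y_{k+1}$ and adds $ty_{-k-1}$ to $y_{-k}$;
\item for $X\in\Omega$, the map $g_r(X)$ sends $(y_0,y_{-r})$ to $(y_0+y_rX,\ y_{-r}+2y_0\cdot X+y_r|X|^2)$.
\end{itemize}
The opposite generators $\bar g_k$ are obtained by exchanging $y_j$ and $y_{-j}$ for all $j$. We write $\Dd_r(V)$ for $\Dd$.

Given adapted bases $(x_i)$ and $(x'_i)$ of two flags, let $\pr x{x'}_k$ be the absolute value of the determinant of the $k\times k$ matrix of products $(x_i,x'_j)$. Then
\[
\pr x{x'}^{N_r}=(x|x'):=\prod_{k=1}^r\pr x{x'}_k,\qquad N_r=2(1^2+\dots+r^2).
\]
Fix $s,t>0$ with $s+t=1$, and put $\Hh=-s\log s-t\log t$ and
\[
\Phi_r=\log\frac{(a|c)(b|d)}{\big((a|b)(c|d)\big)^s\big((a|d)(b|c)\big)^t}.
\]
It is enough to prove $\Phi_r\ge N_r\Hh$, since the choice $s=R_1/(R_1+R_2)$ then gives $R_1+R_2\le1$.

Let $\beta$ span $b^1$. Project the four flags to $\beta^\perp/\beta$, setting $\hat x^{k-1}=(x^k\cap\beta^\perp)+\R\beta$ for $x=a,c,d$, and $\hat b^{k-1}=b^k$. In the chart where $b$ is the fixed flag, this deletes the generators $g_1$. So the projected quadruple is positive by (P3). Let $\Phi_{r-1}$ be its invariant, with $\Phi_0=0$. We will prove
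\begin{equation}\label{e:layer}
\Phi_r-\Phi_{r-1}\ge2r^2\Hh ,
\end{equation}
which completes the induction.

\begin{lem}\label{l:splitlayer}
Inequality \eqref{e:layer} holds when $V=\R$.
\end{lem}

\begin{proof}
For a positive quadruple of complete flags in $\R^n$, define $\Psi_n$ like $\Phi_r$, using the pairing $\prod_{k=1}^{n-1}|x^k\wedge x'^{\,n-k}|$. Fix $i+j+k+l=n-2$. Let $D_{ac}$ be $|a^{i+1}\wedge b^j\wedge c^{k+1}\wedge d^l|$, and define the other five $D$'s in the same way. Positivity gives the octahedron relation \cite{FG}
\[
D_{ac}D_{bd}=D_{ab}D_{cd}+D_{ad}D_{bc}.
\]
By the weighted inequality of arithmetic and geometric means,
\[
O_{ijkl}:=\log(D_{ac}D_{bd})-s\log(D_{ab}D_{cd})-t\log(D_{ad}D_{bc})\ge\Hh .
\]
Add over all indices. A determinant involving three of the flags gets coefficient $1-s-t=0$, and one involving all four gets $2-2s-2t=0$. What remains is $\Psi_n$.

The terms with $j\ge1$ add up to $\Psi_{n-1}$ of the quadruple projected to $\R^n/b^1$. There are $\binom n2$ other terms, so this projection lowers $\Psi$ by at least $\binom n2\Hh$. By duality, the same is true of intersecting with the hyperplane of $b$.

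A positive quadruple for $\SO(r,r+1)$, completed by orthogonal complements, is positive in $\R^{2r+1}$ and has $\Psi_{2r+1}=2\Phi_r$. Projecting from $\beta$ and then intersecting with $\beta^\perp/\beta$ gives
\[
2(\Phi_r-\Phi_{r-1})\ge\Big(\tbinom{2r+1}2+\tbinom{2r}2\Big)\Hh=4r^2\Hh.\qedhere
\]
\end{proof}

For transverse flags $x,x'$, let $q_k(x,x';\beta)$ be the absolute value of $Q$ on the orthogonal projection of $\beta$ to $x^k\oplus x'^k$. Thus $q_k(a,c;\beta)=|q_k(\beta)|$. Give $\hat x$ the basis obtained from $x_2,\dots,x_r$ by subtracting multiples of $x_1$. Border the matrix $((x_i,x'_j))_{i,j\le k}$ by the products with $\beta$, and compute the determinant in two ways. This gives
\begin{equation}\label{e:border}
\pr{\hat x}{\hat x'}_{k-1}\,|(\beta,x_1)(\beta,x'_1)|=\pr x{x'}_k\;q_k(x,x';\beta).
\end{equation}
Also $\pr bx_k=|(\beta,x_1)|\,\pr{\hat b}{\hat x}_{k-1}$. Substituting these two formulas,
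\begin{equation}\label{e:diff}
\Phi_r-\Phi_{r-1}=\sum_{k=1}^r\Big(s\log q_k(c,d;\beta)+t\log q_k(a,d;\beta)-\log q_k(a,c;\beta)\Big).
\end{equation}

Call a vector $y$ \emph{positive} if $Q(y)=0$, $y_0\in\Omega$, and all $y_{\pm k}$ and $q_k(y)$ with $k\geq1$ are positive. Let $y^\flat\in W_r(\R)$ be obtained from $y$ by replacing $y_0$ with $|y_0|$. For a product $u$ of generators, let $u^\flat$ be obtained by replacing each parameter $X\in\Omega$ with $|X|$.

\begin{lem}\label{l:compare}
If $y$ is positive and $u$ is a product of generators $g_k$ or $\bar g_k$, then $q_k(uy)\ge q_k(u^\flat y^\flat)$ for all $k$.
\end{lem}

\begin{proof}
We follow the list of numbers $y_{\pm k}$, $|y_0|$, $q_k(y)$. Among the $q_j$, the map $g_k(t)$ changes only $q_k$, to which it adds $ty_ky_{-k-1}$. The map $g_r(X)$ changes only $q_r=|y_0|^2$. In a Lorentzian space we have $y_0\cdot X\ge|y_0||X|$ and $|y_0+y_rX|\ge|y_0|+y_r|X|$. So after each generator the list is at least the one given by the formulas for $V=\R$. These formulas are increasing in every entry of the list, so induction on the number of factors applies. The generators $\bar g_k$ are symmetric.
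\end{proof}

From now on we factor along the reduced word $(1,\dots,r,\dots,1)(2,\dots,r,\dots,2)\cdots(r)$. Its first block is
\[
\tau=g_1(t_1)\cdots g_{r-1}(t_{r-1})\,g_r(X)\,g_{r-1}(t'_{r-1})\cdots g_1(t'_1).
\]
Put $\pi_k=t'_1\cdots t'_{k-1}$. The vector $f=\tau e_1$ has $f_1=1$, and
\[
f_0=\pi_rX,\qquad f_{-k}=t_k\cdots t_{r-1}\,\pi_r|X|^2,\qquad q_k(f)=\pi_kf_{-k},\qquad f_k=\pi_k+t_{k-1}\pi_{k-1}\ \ (k\ge2).
\]
Hence $f$ is positive, $f^\flat=\tau^\flat e_1$, and the line $\R f$ determines $\tau$. The same holds for the first block $\bar\tau$ in the opposite semigroup, applied to $e_{-1}$.

\begin{lem}\label{l:flat}
Write $x\in\Dd_r(V)$ as $x=uc=va$, with $u$ and $v$ in the two positive semigroups. Then $u^\flat c=v^\flat a$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being empty. Write $u=\tau u'$ and $v=\bar\tau v'$, where $u'$ and $v'$ act on $W_{r-1}(V)$. Let $a',c'$ be the standard flags of that space. Both $f=\tau e_1$ and $\bar\tau e_{-1}$ span $x^1$. Therefore $\tau^\flat e_1$ and $\bar\tau^\flat e_{-1}$ span the same line $\R f^\flat$.

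The map $\bar\tau^{-1}\tau$ induces an isometry $m:e_1^\perp/e_1\to e_{-1}^\perp/e_{-1}$. We regard it as an isometry of $W_{r-1}(V)$, and then $mu'c'=v'a'$. Define $m^\flat$ from $\tau^\flat$ and $\bar\tau^\flat$ in the same way. It suffices to prove $m^\flat u'^\flat c'=v'^\flat a'$.

\emph{The map $m$ fixes $a'$ and $c'$.} Since $\tau$ fixes $a$, it sends $a'$ to the projection of $a$ to $f^\perp/f$. It also sends $c'$ to the projection of $c$. To see this, fix $j\ge2$ and write $\tau=\tau_1\tau_2\tau_3$, where $\tau_2$ is the middle part with letters at least $j$. Then $\tau_3e_j=e_j$ and $\tau_3e_1\in\pi_je_j+c^{j-1}$. Also $\tau_2$ fixes $c^{j-1}$ pointwise, and $\tau_1$ preserves $c^j$. Hence $f-\pi_j\tau e_j\in c^j$, as required. The same statements hold for $\bar\tau$, so $m$ fixes $a'$ and $c'$. In particular each $e_{\pm j}$, $j\ge2$, is an eigenvector of $m$.

\emph{The eigenvalues of $m$ and $m^\flat$ on these vectors have the same absolute values.} The vectors $\tau e_{-j}$ and $\bar\tau e_j$, $j\ge2$, are bases of the projections of $a$ and $c$. They differ from the bases used in \eqref{e:border} by unitriangular changes. So the product of the eigenvalues of $m$ on $e_{-2},\dots,e_{-k}$ has absolute value $q_k(f)/(f_1f_{-1})$. This number is the same for $f^\flat$.

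\emph{Both maps preserve the cones of parameters.} The map $m$ sends one point of $\Dd_{r-1}(V)$ into $\Dd_{r-1}(V)$, so it preserves this component by (P4). For $m^\flat$, note that the flag $\tau^\flat u'^\flat c$ lies in $\Dd_r(\R)$. Its opposite factorization starts with $\bar\tau^\flat$, because the first block is determined by the line. So $m^\flat u'^\flat c'\in\Dd_{r-1}(\R)$, and $m^\flat$ preserves this component.

Thus conjugation by $m$ and by $m^\flat$ sends generators to generators, and multiplies the norms of their parameters by the same factors. It follows that $m^\flat u'^\flat c'=(mu'm^{-1})^\flat c'$. Since $(mu'm^{-1})c'=v'a'$, the induction hypothesis identifies this flag with $v'^\flat a'$.
\end{proof}

\begin{proof}[Proof of \eqref{e:layer}]
Let $\sigma$ be the isometry that multiplies $y_{\pm k}$ by $(-1)^k$ and $y_0$ by $(-1)^{r+1}$. It fixes $a$ and $c$, and conjugates each generator to its inverse. Normalize the quadruple so that $a,c$ are standard and $b,\sigma d\in\Dd_r(V)$. We may then take $\beta$ positive.

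Write $\sigma d=uc=va$. Let $\tilde u$ and $\tilde v$ be the products of the same factors in reverse order. Then $\tilde u(a,d)=(a,c)$ and $\tilde v(c,d)=(c,a)$. Therefore
\[
q_k(a,d;\beta)=q_k(\tilde u\beta),\qquad q_k(c,d;\beta)=q_k(\tilde v\beta).
\]
By Lemma \ref{l:flat} we can define $d^\flat=\sigma u^\flat c=\sigma v^\flat a$. Define $b^\flat\in\Dd_r(\R)$ from the factorization of $b$, so that its line is $\R\beta^\flat$. The quadruple $(a,b^\flat,c,d^\flat)$ is positive in $W_r(\R)$. It satisfies the two formulas above with $\tilde u^\flat$, $\tilde v^\flat$ and $\beta^\flat$.

We have $q_k(\beta)=q_k(\beta^\flat)$. By Lemma \ref{l:compare}, the right side of \eqref{e:diff} is therefore at least its value for $(a,b^\flat,c,d^\flat)$. Lemma \ref{l:splitlayer} concludes the proof.
\end{proof}

All four families have been treated, so Theorem \ref{D} is proved.

\section{Geometric Basmajian-type inequalities}\label{s:geom}

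\subsection{The distance between two tubes}
The next estimate is in the spirit of Birkhoff's contraction theorem for positive matrices \cite{Bir}.

\begin{prop}\label{p:dist}
Let $(a,b,c,d)$ be positive and let $D=d^F(\Yy_{a,b},\Yy_{c,d})$. Then
\[
\lambda\B(a,b,c,d)\ge2\log\coth\frac D2 .
\]
If equality holds here, then equality holds in Theorem \ref{D}.
\end{prop}

\begin{proof}
Normalize so that $a=P^+$, $b=P^-$, $c=uP^-$ and $d=uvP^+$, with $u\in U^+_{>0}$ and $v\in U^-_{>0}$. Let $x\in\Yy_{a,b}$ and $x'\in\Yy_{c,d}$. Since $L^\circ$ is transitive on $\Yy_{a,b}$, there is $M=uvl$ with $l\in L^\circ$ and $Mx=x'$. Choose lifts with $\pr ab=1$, $c=Mb$ and $d=Ma$, and put
\[
A=\begin{pmatrix}\pr ac&\pr ad\\ \pr bc&\pr bd\end{pmatrix}.
\]
Theorem \ref{D} says that $\det A\ge1$.

Let $y\in\Dd$. By (P4), $My\in\Dd$ and the tuple $(a,b,c,My,d)$ is positive. Apply Theorem \ref{D} to $(a,c,My,d)$ and to $(b,c,My,d)$. This gives, entry by entry,
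\[
\begin{pmatrix}\pr a{My}\\ \pr b{My}\end{pmatrix}\ge A\begin{pmatrix}\pr ay\\ \pr by\end{pmatrix}.
\]
On the other hand, $\pr a{M^jy}$ and $\pr b{M^jy}$ are $O(e^{d^F(x,M^jx)/2})$, because a matrix coefficient is bounded by the operator norm. Hence the spectral radius of $A$ is at most $e^{d^F(x,x')/2}$.

That spectral radius is at least $\sqrt{A_{11}A_{22}}+\sqrt{A_{12}A_{21}}$. Put $z=e^{\lambda\B(a,b,c,d)}=A_{11}A_{22}/(A_{12}A_{21})$. Squaring and taking the infimum over $x$ and $x'$, we get
\[
e^D\ge\det A\cdot\frac{\sqrt z+1}{\sqrt z-1}.
\]
Thus $\sqrt z\ge\coth(D/2)$, and equality forces $\det A=1$.
\end{proof}

\subsection{The equality case}

\begin{prop}\label{p:rigid}
Suppose $\ell^F(\g)>0$. Suppose also that, for each $\alpha=(\g,\delta)$, either $\lambda\B(\alpha)=0$, or $(\g^+,\g^-,\delta^+,\delta^-)$ is positive and attains equality in Theorem \ref{D}. Then $\rho$ is Fuchsian.
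\end{prop}

\begin{proof}
By \eqref{e:id} the second alternative occurs for some $\alpha$, so $\g^+$ and $\g^-$ are transverse. Let $p$ be the cusp of $\g$. Normalize so that $\g^\pm=P^\pm$ and $\xi^\pm(t)=u^\pm(t)P^-$, with $u^\pm(t)\in U^+_{>0}$ for $t\ne p$. We have
\[
\lambda\B(P^+,P^-,uP^-,u'P^-)=\log\Delta(u')-\log\Delta(u).
\]
By the proof of Theorem \ref{C}, the Stieltjes measure $\mu$ of $\log\Delta(u^+(t))$ is concentrated on the cusps. Consider the smooth function
\[
Z(u)=\frac{h-\Ad(u)h}{\Delta(u)},\qquad u\in U^+_{>0}.
\]
We will show that $Z$ is constant along the boundary map.

Fix a compact interval $I\subset S^1\setminus\{p\}$. Let $u,u'$ be two of the elements $u^\pm(t)$, $t\in I$, with $u^{-1}u'\in U^+_{\ge0}$. We claim that
\begin{equation}\label{e:lip}
\|Z(u')-Z(u)\|\le C_I\big(\log\Delta(u')-\log\Delta(u)\big).
\end{equation}
Factoring $u^{-1}u'$ joins $u$ to $u'$ by segments $w\exp(\varepsilon X)$ with $X\in\bar c_\theta$. By (P3) and \eqref{e:chi}, these stay in a compact subset of $U^+_{>0}$ depending only on $I$. Apply Lemma \ref{l:mono} with a word ending in $\theta$. It shows that $\log\Delta$ has positive derivative along each such segment with $X\neq0$. By compactness this derivative is at least a constant times $\|X\|$, which proves \eqref{e:lip}.

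Next, $Z(u^-(q))=Z(u^+(q))$ at every cusp $q\ne p$. In the first alternative this follows from \eqref{e:lip}. In the second, the quadruple is a maximum of $R_1+R_2$ by Theorem \ref{D}. Lemma \ref{l:crit} then gives
\[
\Ad(u^-(q))h=R_1h+R_2\Ad(u^+(q))h,\qquad R_2=1-R_1=\frac{\Delta(u^-(q))}{\Delta(u^+(q))},
\]
which is the asserted equality.

So, for $s<t$ in $I$ and any finite set of cusps $C_0$,
\[
\|Z(u^+(t))-Z(u^+(s))\|\le C_I\,\mu\big((s,t]\setminus C_0\big).
\]
The right side can be made arbitrarily small. Hence $Z(u^\pm(t))$ is a constant, which we call $2E'$.

The degree one part of $h-\Ad(u)h$ is $2\chi(u)$, so $\|\chi(u^+(t))\|$ is proportional to $\Delta(u^+(t))$. Both tend to $0$ as $t$ decreases to $p$. By \eqref{e:chi}, the parts of $E'$ of degree at least two vanish, and therefore $E'\in\bigoplus c_\theta$. By (P1) we may assume $E'=E$. Since $u\mapsto\Ad(u)h$ is injective on $U^+$, we get $u^\pm(t)=\exp\big(\Delta(u^\pm(t))E\big)$. Thus the boundary maps take values in the circle.

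The elements $h_{xy}$, for distinct $x,y$ in their image, span $\fs$. So $\rho(\Gamma)$ normalizes $\fs$. Its action on the circle admits a monotone equivariant map from $S^1$, and is therefore the holonomy of a hyperbolic structure \cite{BIW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The outer inequalities follow from $d^F\le d^R$. For the middle one we use \eqref{e:id}. If both tubes of $\alpha$ are defined, Proposition \ref{p:dist} gives $\lambda\B(\alpha)\ge2\log\coth(\ell^F(\alpha)/2)$. Otherwise the right side is zero, and the inequality still holds. Equality in the sum forces equality in every term. If $\ell^F(\g)>0$, Proposition \ref{p:rigid} then shows that $\rho$ is Fuchsian.

Conversely, let $\rho$ be Fuchsian. Then $\ell^R(\g)=\ell^F(\g)$ is the hyperbolic length of $\g$. Each nonzero term $\lambda\B(\alpha)$ equals $2\log\coth(l/2)$, where $l$ is the length of the hyperbolic orthogeodesic. The tubes contain the corresponding axes in the invariant plane, so $\ell^R(\alpha)\le l$. By \eqref{e:id}, the last sum in the theorem is at least $\ell^R(\g)$. So all the inequalities are equalities.
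\end{proof}

\subsection{Maximal representations}\label{s:herm}
Let $G$ be Hermitian of tube type and rank $n$. Normalize the vectorial distance so that each factor of a maximal polydisk has curvature $-1$. Then $d^F$ is the mean of its $n$ entries and $d^R$ is their quadratic mean.

For a quadruple \eqref{e:normal}, let $\vec B$ be the vector of the numbers $\log(1+\mu_k)$ from \eqref{e:rank1}, in nonincreasing order. Its mean is $\lambda\B$. It extends continuously to limits of positive quadruples in which $a,b$ remain transverse to $c,d$. Such limits correspond to $X$ and $Y$ in the closed cones. We define $\vec\ell(\alpha)\in(0,\infty]^n$ by
\[
\vec B(\alpha)_k=2\log\coth\frac{\vec\ell(\alpha)_{n+1-k}}2 .
\]
For Anosov representations this is the vectorial length of the orthotube, by the polydisk computation of \cite[Lemma 7.1]{FP}.

In the chart $\fu_\theta$ with $a$ at infinity, $\vec B(a,b,c,d)$ consists of the logarithms of the eigenvalues of $d-b$ relative to $c-b$. This is the vectorial distance between the projections of $c$ and $d$ to $\Yy_{a,b}$. Write $\kappa_k$ for the sum of the $k$ largest entries of a vector. By the triangle inequality for the vectorial distance, $\kappa_k\vec B(a,b,\cdot,\cdot)$ is subadditive along ordered points. By continuity this remains true for $(a,b)=(\g^+,\g^-)$.

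\begin{proof}[Proof of Theorem \ref{B}]
Let $x=\xi^+(t)$ with $t\ne p$, where $p$ is the cusp of $\g$. We first show that
\begin{equation}\label{e:maj}
\kappa_k\vec\ell(\g)\le\kappa_k\vec B(\g^+,\g^-,x,\g x).
\end{equation}
Put $\g^+$ at infinity. Then $\g$ acts on $\fu_\theta$ by an affine map whose linear part $A$ preserves the cone. Let $(\nu_1,\dots,\nu_n)$ be the Jordan projection of $A$ in the automorphism group of the cone. The entries of $\vec\ell(\g)$ are the numbers $|\nu_i|$. By Lemma \ref{l:period}, $\sum\nu_i=n\ell^F(\g)=\sum|\nu_i|$, so all $\nu_i$ are nonnegative.

Let $x_j=\g^{-j}x$ and $S_j=x-x_j$, for $j\geq1$. The Jordan projection is majorized by the Cartan projection at any base point. So $\kappa_k\vec\ell(\g)$ is at most $\kappa_k$ of the logarithms of the eigenvalues of $AS_j$ relative to $S_j$. In the order of the cone,
\[
AS_j=\g x-x_{j-1}\le\g x-x_j .
\]
By monotonicity of eigenvalues, $\kappa_k\vec\ell(\g)\le\kappa_k\vec B(\g^+,x_j,x,\g x)$. Letting $j\to\infty$ gives \eqref{e:maj}.

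Now let $\Oo'\subset\Oo_\Sigma(\g)$ be finite. Cut the interval from $x$ to $\g x$ at the corresponding flags $\delta^\pm$. On the complementary pieces use $\kappa_k\vec B\le n\lambda\B$. Subadditivity gives
\[
\kappa_k\vec B(\g^+,\g^-,x,\g x)\le\sum_{\alpha\in\Oo'}\kappa_k\vec B(\alpha)+n\Big(\ell^F(\g)-\sum_{\alpha\in\Oo'}\lambda\B(\alpha)\Big).
\]
By \eqref{e:id}, the last term tends to zero as $\Oo'$ exhausts $\Oo_\Sigma(\g)$. This proves the inequalities. For $k=n$, equality is \eqref{e:id} itself. The case $k=1$ gives
\[
\ell^F(\g)\le\ell^R(\g)\le\vec\ell(\g)_1\le\sum_\alpha\vec B(\alpha)_1 .
\]

Suppose that $\ell^F(\g)>0$ and that one of the two lengths equals the last sum. Then $\ell^R(\g)=\vec\ell(\g)_1$, so the entries of $\vec\ell(\g)$ coincide, and $\ell^F(\g)=\sum_\alpha\vec B(\alpha)_1$. Comparing with \eqref{e:id}, every $\vec B(\alpha)$ has equal entries. So either $\lambda\B(\alpha)=0$, or the $\mu_k$ are equal and positive. In the second case the quadruple is positive, and it attains equality in Theorem \ref{D} by \eqref{e:mink}. Proposition \ref{p:rigid} shows that $\rho$ is Fuchsian.

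Conversely, if $\rho$ is Fuchsian, then $\vec\ell(\g)$ and all the $\vec B(\alpha)$ have equal entries. The bound is then attained, by \eqref{e:id}.
\end{proof}

\begin{thebibliography}{BGLPW}

\bibitem[Bas]{Bas} A. Basmajian, \emph{The orthogonal spectrum of a hyperbolic manifold}, Amer. J. Math. 115 (1993), 1139--1159.

\bibitem[BGLPW]{BGLPW} J. Beyrer, O. Guichard, F. Labourie, B. Pozzetti, A. Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

\bibitem[Bir]{Bir} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem[BIPP]{BIPP} M. Burger, A. Iozzi, A. Parreau, M. B. Pozzetti, \emph{Positive crossratios, barycenters, trees and applications to maximal representations}, arXiv:2103.17161.

\bibitem[BIW]{BIW}\expandafter\gdef\csname b@biwdummy\endcsname{BIW}\makeatletter\immediate\write\@auxout{\string\bibcite{biwdummy}{BIW}}\makeatother
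M. Burger, A. Iozzi, A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010), 517--566.

\bibitem[FP]{FP} F. Fanoni, M. B. Pozzetti, \emph{Basmajian-type inequalities for maximal representations}, J. Differential Geom. 116 (2020), 405--458; numbering as in arXiv:1611.00286.

\bibitem[FK]{FK} J. Faraut, A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[FTWZ]{FTWZ} X. Flamm, N. Tholozan, T. Wang, T. Zhang, \emph{Positive representations over real closed fields}, arXiv:2601.05102.

\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[FZ1]{FZ1} S. Fomin, A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999), 335--380.

\bibitem[FZ2]{FZ2} S. Fomin, A. Zelevinsky, \emph{Totally nonnegative and oscillatory elements in semisimple groups}, Proc. Amer. Math. Soc. 128 (2000), 3749--3759.

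\bibitem[GLW]{GLW} O. Guichard, F. Labourie, A. Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584.

\bibitem[GW]{GW} O. Guichard, A. Wienhard, \emph{Generalizing Lusztig's total positivity}, arXiv:2208.10114.

\bibitem[Gup]{Gup} S. Gupta, \emph{Length-convexity and domination for Hitchin representations}, arXiv:2610.24606.

\bibitem[He]{He} Y. M. He, \emph{Identities for hyperconvex Anosov representations}, arXiv:1909.11595.

\bibitem[HS]{HS} Y. Huang, Z. Sun, \emph{McShane identities for higher Teichm\"uller theory and the Goncharov--Shen potential}, arXiv:1901.02032.

\bibitem[LM]{LM} F. Labourie, G. McShane, \emph{Cross ratios and identities for higher Teichm\"uller--Thurston theory}, Duke Math. J. 149 (2009), 279--345.

\bibitem[Lus]{Lus} G. Lusztig, \emph{Total positivity in reductive groups}, in Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

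\bibitem[MZ]{MZ} G. Martone, T. Zhang, \emph{Positively ratioed representations}, arXiv:1609.01245.

\bibitem[VY]{VY} N. G. Vlamis, A. Yarmola, \emph{Basmajian's identity in higher Teichm\"uller--Thurston theory}, arXiv:1504.00649.

\bibitem[Yao]{Yao} Z. Yao, \emph{Critical exponent rigidity for $\Theta$-positive representations}, arXiv:2505.17559.

\end{thebibliography}
\end{document}
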